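# Casimir free energy and pressure for magnetic metal films with spatial dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Casimir free energy of a magnetic metal film whose conduction electrons obey the kinetic equation and reflect specularly from its surfaces. The film may be free-standing, placed between dielectrics, or deposited on a nonmagnetic or magnetic metal. The resulting formula contains the known Drude and plasma model results as its local special cases. We prove that, with spatial dispersion included, the free energy and pressure have one and the same classical limit for every relaxation parameter, including zero. This limit is purely magnetic, differs from the predictions of both local models, and is approached exponentially fast at an explicit rate. For a free-standing Ni film it is 49% of the Drude value, and for a free-standing nonmagnetic film it vanishes. We also prove that the free energy is Lipschitz continuous in the relaxation parameter, uniformly in temperature, and that the Nernst heat theorem holds for perfect and imperfect lattices alike.

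## I. Introduction

Fluctuations of the electromagnetic field give a material film a thickness-dependent free energy. This energy determines the dispersion part of the disjoining pressure and affects the stability of coatings [1]. For metals it is tied to the long-standing question of how to treat the relaxation of conduction electrons in the Lifshitz theory. Precise measurements of the force across a vacuum gap, including those with magnetic bodies, have favored the lossless plasma model over the Drude model [2].

Klimchitskaya and Mostepanenko found that the two models disagree far more strongly for the free energy of a film, whether nonmagnetic [3] or magnetic [4]. For a free-standing magnetic film of thickness $a$ and static permeability $\mu_0$, the Drude model gives the classical limit [4]

$$
{\cal F}_D\simeq-\frac{k_BT}{16\pi a^2}\left[\zeta(3)+{\rm Li}_3(r^2)\right],\qquad r=\frac{1-\mu_0}{1+\mu_0}. \tag{1}
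$$

This is independent of the relaxation parameter $\gamma>0$ and survives in the limit of an ideal metal. At $\gamma=0$ the free energy instead decays exponentially with $a$. It was shown later that a Drude film with a perfect lattice violates the Nernst heat theorem [5]. All these results use a local permittivity.

Spatial dispersion has mainly been studied for the force across a vacuum gap, between half-spaces [6,7] or films [8]. There it makes the force insensitive to dissipation [6], and the anomalous skin effect gives an entropy vanishing as $T^{2/3}$ [7]. Fluctuations inside a conducting layer have been studied for electrolytes and plasmas. Screening of the static electric term is well known for these systems [9,10], as is its interpretation as a cancellation of two long-range contributions [11]. A field-theoretical treatment was recently extended to a nondegenerate quantum plasma between ideal conductors [12]. The scattering approach to a nonlocal electrolyte, on the other hand, retains an unscreened $\zeta(3)$ term [13]. These works do not determine the free energy of a degenerate, dissipative, magnetic film with penetrable boundaries.

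In this paper, we find this free energy at all Matsubara frequencies and establish its behavior for thick films and at low temperature. We work in the ring (random phase) approximation, which also underlies the Lifshitz formula. No expansion in the strength of spatial dispersion or dissipation is made.

Specifically, we show that the second term of Eq. (1) is present even at $\gamma=0$, whereas the first is absent even at $\gamma>0$. The discontinuity at $\gamma=0$ and the violation of the Nernst theorem both disappear. Neither local model is recovered when the Fermi velocity tends to zero.

Section II derives the general formula, and Sec. III evaluates its zero-frequency term. Sections IV and V treat thick films and low temperatures. Section VI applies the results to the configurations of Ref. [4], and Sec. VII concludes.

## II. General formalism

The film occupies $0<z<a$ between two plates labeled $n=1,3$. We fix a unit of length and put $c=1$, restoring $c$ in the final results. The components of the wave vector along and across the film are $k$ and $q$, and $s=k^2+q^2$.

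Without its conduction electrons, the film has a local permittivity $\varepsilon_b(i\xi)$ and permeability $\mu(i\xi)$. Both are bounded and at least unity, with static values $\varepsilon_0$ and $\mu_0$. The electrons have plasma frequency $\omega_p$, Fermi velocity $0<v\le1$, and relaxation parameter $0\le\gamma\le\gamma_{\max}$.

The kinetic equation with particle-conserving collisions [14] gives the transverse and longitudinal permittivities $\varepsilon_{T,L}=\varepsilon_b+\chi_{T,L}$. With $\nu=\xi+\gamma$,

$$
\chi_T=\frac{3\omega_p^2\nu}{2\xi}\int_0^1\frac{(1-u^2)\,du}{\nu^2+v^2u^2s},\qquad
\chi_L=\frac{3\omega_p^2}{v^2}\,\frac{\nu}{\xi/X+\gamma s},\qquad
X=\int_0^1\frac{v^2u^2\,du}{\nu^2+v^2u^2s}. \tag{2}
$$

At $s=0$ both susceptibilities equal the Drude value $\chi_D=\omega_p^2/(\xi\nu)$. For $s\ge0$ one has $1/X\ge\max(s,3\nu^2/v^2)$, so that

$$
0<\chi_{T,L}\le\chi_D,\qquad \chi_L\le\frac{3\omega_p^2}{v^2s},\qquad \chi_T\le\frac{3\pi\omega_p^2}{4\xi v\sqrt s}. \tag{3}
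$$

Each plate may be vacuum, a dielectric, a local Drude metal with nonzero relaxation, or a metal described by Eq. (2). It enters through its impedances for the transverse electric (TE) and transverse magnetic (TM) polarizations. For a local plate,

$$
Z_n^{\rm TE}=\frac{\mu^{(n)}}{k^{(n)}},\qquad Z_n^{\rm TM}=\frac{k^{(n)}}{\varepsilon^{(n)}},\qquad k^{(n)}=\sqrt{k^2+\varepsilon^{(n)}\mu^{(n)}\xi^2}.
$$

For a plate described by Eq. (2), $Z_n$ is the quantity $g$ of Eq. (7) below, evaluated with the parameters of that plate [15].

In the ring approximation, coupling the electrons of the film to the field adds

$$
\frac{k_BT}{2\pi}\sum_{l=0}^{\infty}{}'\int_0^\infty k\,dk\,\ln\det\left(1+K_b^{-1}\Pi\right) \tag{4}
$$

to the Lifshitz free energy per unit area of the film without them. Here $\xi_l=2\pi k_BTl/\hbar$ are the Matsubara frequencies, and the prime halves the term $l=0$. The operator $K_b$ is the Maxwell operator without these electrons, and $\Pi$ is their polarization operator. Equation (4) is the integrated form of the variational formula of Ref. [1]. The Casimir free energy ${\cal F}$ is what remains after removing the bulk term, linear in $a$, and the surface terms, independent of $a$.

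Let $\xi>0$ and direct the in-plane wave vector along $x$. Once the fields in the plates are eliminated, $K_b+\Pi$ has the quadratic form

$$
\int_0^a\left(\frac{|\nabla\times{\bf E}|^2}{\mu}+\xi^2{\bf E}^*\!\cdot\hat\varepsilon{\bf E}\right)dz+\sum_{n=1,3}\left(\frac{|E_y|^2}{Z_n^{\rm TE}}+\frac{\xi^2|E_x|^2}{Z_n^{\rm TM}}\right)_{z=z_n}, \tag{5}
$$

where $z_1=0$ and $z_3=a$. Expand $E_x,E_y$ in $\cos q_jz$ and $E_z$ in $\sin q_jz$, with $q_j=\pi j/a$. Under specular reflection each standing wave has the bulk response (2) [15].

The integral in Eq. (5) is then diagonal in $j$. A TE mode has the eigenvalue $d=s/\mu+\xi^2\varepsilon_T$. A TM block with $j\ge1$ has the eigenvalues $d$ and $\xi^2\varepsilon_L$, whose eigenvectors have weights $q^2/s$ and $k^2/s$ along $E_x$. For $j=0$ only the second TM eigenvalue is present.

The boundary term has rank two for each polarization. We define

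$$
h_{\rm TE}=\frac1d,\qquad h_{\rm TM}=\frac{k^2}{s\varepsilon_L}+\frac{\xi^2q^2}{sd}=\frac{\xi^2}{d}+\frac{k^2}{s}\left(\frac1{\varepsilon_L}-\frac{\xi^2}{d}\right). \tag{6}
$$

The last bracket vanishes at $s=0$, so $h_{\rm TM}$ has no pole there. Omitting the polarization index, let

$$
G_\pm=\frac2a\sum_{j\ {\rm even/odd}}h(q_j),\qquad g=\frac1\pi\int_{-\infty}^\infty h\,dq, \tag{7}
$$

where $j$ runs over all integers of the given parity. The inverse of the volume part, restricted to the two surfaces, has diagonal elements $(G_++G_-)/2$ and off-diagonal elements $(G_+-G_-)/2$, up to a factor $\xi^{-2}$ for TM. The boundary term therefore multiplies the determinant by $D_a/(Z_1Z_3)$, where

$$
D_a=Z_1Z_3+\tfrac12(Z_1+Z_3)(G_++G_-)+G_+G_-,\qquad D_\infty=(Z_1+g)(Z_3+g). \tag{8}
$$

Marking the values at $\chi_{T,L}=0$ by $b$, the TE and TM factors of the determinant in Eq. (4) are

$$
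\frac{D_a}{D_a^b}\prod_{j\ge0}\frac{d}{d_b}\qquad\text{and}\qquad\frac{D_a}{D_a^b}\prod_{j\ge1}\frac{d}{d_b}\prod_{j\ge0}\frac{\varepsilon_L}{\varepsilon_b}. \tag{9}
$$

The products converge by Eq. (3).

For an even analytic function $f$ decaying as $q^{-2}$, the Poisson summation formula gives

$$
\sum_{j\ge0}f(q_j)=\frac a{2\pi}\int_{-\infty}^\infty f\,dq+\frac{f(0)}2+\Lambda[f],\qquad
\Lambda[f]=\frac a\pi\int_\Gamma\frac{f(q)\,dq}{e^{-2iaq}-1}. \tag{10}
$$

The contour $\Gamma$ is the hyperbola $q=t+i\beta\sqrt{t^2+R^2}$, $t\in\mathbb R$, with $0<\beta\le1$ and $R>0$. It is chosen so that the functions involved are analytic between it and the real axis. Only $\Lambda[f]$ contributes to ${\cal F}$. In the same way,

$$
\delta_\pm\equiv G_\pm-g=\frac2\pi\int_\Gamma\frac{h\,dq}{\pm e^{-iaq}-1},\qquad
\delta_++\delta_-=\frac4\pi\int_\Gamma\frac{h\,dq}{e^{-2iaq}-1}. \tag{11}
$$

The integral defining $\Lambda[f]$ converges for any $f$ of polynomial growth. Integration by parts and the residue theorem give $\Lambda[{\rm const}]=0$ and $\Lambda[\ln(q^2+p^2)]=\ln(1-e^{-2ap})$.

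If $h=gp/(q^2+p^2)$, then $G_+=g\coth(ap/2)$ and $G_-=g\tanh(ap/2)$. It follows that

$$
\Lambda[\ln(q^2+p^2)]+\ln\frac{D_a}{D_\infty}=\ln\left(1-\frac{Z_1-g}{Z_1+g}\,\frac{Z_3-g}{Z_3+g}\,e^{-2ap}\right). \tag{12}
$$

A local film has this form of $h$, with $p^2=k^2+\varepsilon\mu\xi^2$, $g_{\rm TE}=\mu/p$ and $g_{\rm TM}=p/\varepsilon$. Equation (12) is then the Lifshitz integrand.

We use Eq. (12) for the film without conduction electrons and add Eq. (4). All quantities marked by $b$ cancel, and we arrive at

$$
{\cal F}=\frac{k_BT}{2\pi}\sum_{l=0}^\infty{}'\int_0^\infty k\,dk\,(\Phi_{\rm TE}+\Phi_{\rm TM}), \tag{13}
$$

$$
\Phi_{\rm TE}=\Lambda[\ln d]+\ln\frac{D_a^{\rm TE}}{D_\infty^{\rm TE}},\qquad
\Phi_{\rm TM}=\Lambda[\ln(d\,\varepsilon_L)]+\ln\frac{D_a^{\rm TM}}{D_\infty^{\rm TM}}. \tag{14}
$$

The pressure is $P=-\partial{\cal F}/\partial a$. For $\varepsilon_T=\varepsilon_L$ independent of $s$, Eqs. (13) and (14) reduce to the formula used in Refs. [3–5].

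## III. Zero-frequency term

As $\xi\to0$, Eqs. (2) and (3) give $\xi^2\chi_T\to0$ and $\chi_L\to3\omega_p^2/(v^2s)$ for every $\gamma\ge0$. Static fields thus couple to the electrons only through the scalar potential. The TE term is that of the background film,

$$
\Phi_{\rm TE}(0,k)=\ln\left(1-r_1r_3e^{-2ak}\right),\qquad r_n=\frac{\mu_0^{(n)}-\mu_0}{\mu_0^{(n)}+\mu_0}. \tag{15}
$$

Its contribution to Eq. (13) is

$$
{\cal F}_{\rm cl}=-\frac{k_BT}{16\pi a^2}\,{\rm Li}_3(r_1r_3). \tag{16}
$$

The quadratic form of the scalar potential $\phi$ in the film is $\varepsilon_0(|\nabla\phi|^2+\kappa^2|\phi|^2)$, where $\kappa^2=3\omega_p^2/(\varepsilon_0v^2)$. This is the TE problem of Sec. II with $d$ replaced by $\varepsilon_0(s+\kappa^2)$ and $Z_n$ by $Z_n^{\rm TM}/k^2$. Equation (12) gives the screened term familiar from electrolytes [9,10],

$$
\Phi_{\rm TM}(0,k)=\ln\left(1-\rho_1\rho_3e^{-2ap}\right),\qquad p=\sqrt{k^2+\kappa^2},\qquad
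\rho_n=\frac{\varepsilon_0pZ_n^{\rm TM}-k^2}{\varepsilon_0pZ_n^{\rm TM}+k^2}. \tag{17}
$$

Since $|\rho_n|\le1$, its contribution obeys

$$
\left|{\cal F}_{\rm TM}^{(l=0)}\right|\le\frac{k_BT}{16\pi a^2}\left[{\rm Li}_3(e^{-2a\kappa})+2a\kappa\,{\rm Li}_2(e^{-2a\kappa})\right]. \tag{18}
$$

The corresponding pressure is bounded in magnitude by $(k_BT/2\pi)\int_\kappa^\infty p^2dp/(e^{2ap}-1)$.

No prescription for the order of limits is needed. Equation (14) tends to Eq. (17) as $\xi\to0$, because

$$
d\,\varepsilon_L\to\frac{s}{\mu_0}\cdot\frac{\varepsilon_0(s+\kappa^2)}{s},\qquad h_{\rm TM}\to\frac{k^2}{\varepsilon_0(s+\kappa^2)}. \tag{19}
$$

The zero of $d$ at $s=0$ produces the $\zeta(3)$ in Eq. (1). Here it is canceled by the pole of $\varepsilon_L$.

This also locates the difference from Ref. [13]. The hydrodynamic permittivity used there has a pole at $s=-\xi\nu/v_{\rm th}^2$, where $v_{\rm th}$ is the thermal velocity. In Eq. (14) this pole contributes $-\ln[1-\exp(-2a\sqrt{k^2+\xi\nu/v_{\rm th}^2})]$. At $\xi=0$ the round-trip determinant of Ref. [13] differs from Eq. (17) exactly by the omission of this term. That determinant therefore also counts the linearized sound modes of the uncharged fluid.

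One should check that the uncharged electron gas, which is not part of ${\cal F}$, does not restore the $\zeta(3)$ term. For free electrons between hard walls the grand potential per unit area is $\sum_{j\ge1}\Omega(q_j)$, with

$$
\Omega(q)=-\frac{k_BT}{\pi}\int_0^\infty k\,dk\,\ln\left[1+e^{(E_F-\hbar^2s/2m)/k_BT}\right].
$$

This function is even, decreases rapidly, and is analytic in the strip $|{\rm Im}\,q|<{\rm Im}\sqrt{2m(E_F+i\pi k_BT)}/\hbar$. Applying Eq. (10) with a straight contour in this strip leaves bulk and surface terms and an exponentially small remainder. There is no $a^{-2}$ term.

## IV. Magnetic film of large thickness

We begin with an estimate which is also needed for complex $\xi$ in Sec. V. Put $W=2+k+|\xi|+|\xi|^{-1}$ and $t={\rm Re}\,q$. We call a quantity *tempered* if its modulus is at most $C(W+|t|)^N$. The constants $C,N$ may change from line to line, but do not depend on $k,\xi,q,\gamma$ or on $a\ge a_0>0$. Suppose that:

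(i) The functions $\ln d$, $\ln\varepsilon_L$ and $h$ are analytic between the real axis and $\Gamma$ and tempered on $\Gamma$. The numbers $R$ and $1/R$ are tempered.

(ii) The numbers $Z_n,g,G_\pm$ have arguments in $[-\pi/8,\pi/8]$, and $Z_n,1/Z_n,g$ are tempered.

On $\Gamma$ one has $|dq|\le\sqrt2\,dt$ and $|e^{iaq}|\le e^{-a\beta R}e^{-a_0\beta\max(|t|-R,0)}$. By Eqs. (10) and (11), $\delta_\pm$ are tempered multiples of $e^{-a\beta R}$. Likewise $\delta_++\delta_-$ and $\Lambda/a$ are tempered multiples of $e^{-2a\beta R}$. From Eq. (8),

$$
D_a-D_\infty=\tfrac12(Z_1+Z_3+2g)(\delta_++\delta_-)+\delta_+\delta_-. \tag{20}
$$

By (ii), the real parts of $D_a$ and $D_\infty$ are at least $|Z_1Z_3|/\sqrt2$. Hence $|\ln(D_a/D_\infty)|\le\sqrt2\,|D_a-D_\infty|/|Z_1Z_3|$. Differentiation with respect to $a$ inserts only tempered factors. For each polarization we obtain

$$
|\Phi|+|\partial_a\Phi|\le C\,a\,W^Ne^{-2a\beta R}. \tag{21}
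$$

For $\xi=\xi_l>0$, condition (ii) holds because all the quantities in it are positive and, for real $q$,

$$
\frac s\mu+\xi^2\le d\le s+\xi^2(\varepsilon_b+\chi_D),\qquad \frac{\xi^2q^2}{sd}\le h_{\rm TM}\le\frac{k^2}s+\frac{\xi^2}d. \tag{22}
$$

These inequalities bound $g$, and the impedance of a nonlocal plate, above and below by powers of $W$.

To verify (i), take $\beta=1$ and $R^2=k^2+\eta_l^2$, with $0<\eta_l\le\xi/(2v)$. Then ${\rm Re}\,s=-\eta_l^2$ on $\Gamma$, and ${\rm Re}\,s\ge-\eta_l^2$ between $\Gamma$ and the real axis. In this half-plane ${\rm Re}(\nu^2+v^2u^2s)\ge3\nu^2/4$. Thus $\chi_T$ is analytic and

$$
{\rm Re}\,\chi_T>0,\qquad|\chi_T|\le\tfrac43\chi_D,\qquad|\chi_T-\chi_D|\le\frac{4v^2|s|}{15\nu^2}\chi_D. \tag{23}
$$

The integrand of $X$ lies in the disk with diameter $[0,4v^2u^2/(3\nu^2)]$. So $X$ lies in the disk with diameter $[0,4v^2/(9\nu^2)]$, which means ${\rm Re}(1/X)\ge9\nu^2/(4v^2)$. As $\gamma\xi\le\nu^2$, we get ${\rm Re}(\xi/X+\gamma s)\ge2\xi\nu^2/v^2$. Therefore $\chi_L$ is analytic and

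$$
{\rm Re}\,\chi_L>0,\qquad|\chi_L|\le\tfrac32\chi_D. \tag{24}
$$

Since $|s|\ge\eta_l^2$ on $\Gamma$, it remains only to keep $d$ away from zero. The choice $\eta_l=\xi_l/2$ always does so, because then ${\rm Re}\,d\ge3\xi^2/4$.

A much larger $\eta_l$ is possible under the conditions relevant at room temperature. Assume, as in Ref. [4], that $\mu(i\xi_l)=1$ for $l\ge1$. Assume also that $\lambda\equiv\omega_pv/(c\xi_1)\le1/2$, and set

$$
\eta=\frac{\omega_p}c\left[\frac{(1-\lambda^2)\,\xi_1}{\xi_1+\gamma_{\max}}\right]^{1/2}. \tag{25}
$$

Then $\eta\le\xi_1/(2v)$. With $Q^2=\xi^2(\varepsilon_b+\chi_D)$, we also have $\eta^2\le(1-\lambda^2)Q^2$ for every $l\ge1$. In the half-plane ${\rm Re}\,s\ge-\eta^2$ it follows that ${\rm Re}(s+Q^2)\ge\lambda^2Q^2$, and hence $|s|\le2|s+Q^2|/\lambda^2$. Equation (23) now gives

$$
|d-s-Q^2|\le\tfrac4{15}\lambda^2|s|\le\tfrac8{15}|s+Q^2|.
$$

Thus (i) holds with $\eta_l=\max(\eta,\xi_l/2)$.

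We integrate Eq. (21) over $k$ and sum over $l\ge1$, using $e^{-2aR}\le e^{-2(a-a_0)\eta}e^{-2a_0R}$. Together with Sec. III, this proves that at fixed $T>0$

$$
{\cal F}=-\frac{k_BT}{16\pi a^2}{\rm Li}_3(r_1r_3)+O\!\left(ae^{-2a\eta}+e^{-2a\kappa}\right),\qquad
P=-\frac{k_BT}{8\pi a^3}{\rm Li}_3(r_1r_3)+O\!\left(ae^{-2a\eta}+e^{-2a\kappa}\right), \tag{26}
$$

uniformly in $0\le\gamma\le\gamma_{\max}$. One may always take $\eta=\xi_1/(2c)$. Under the two assumptions just stated one may take Eq. (25).

Next we let $v\to0$ with $a$, $T$ and the plates fixed. Choose $\eta_l=\xi_l/2$, for which the bounds above are uniform in $v$. The Schwarz lemma in the disk $|s|\le\xi^2/(4v^2)$, together with Eqs. (23) and (24), gives

$$
|\chi_{T,L}-\chi_D|\le C\chi_D\min(1,v^2|s|/\xi^2).
$$

On $\Gamma$ the functions $\ln d$, $\ln\varepsilon_L$ and $h$ therefore differ from their local values by tempered multiples of $v^2$. On the real axis $h$ differs by at most $CW^N\min(v^2,1/s)$, so $g$ differs by at most $CW^Nv$. We insert these differences in Eqs. (10), (11) and (20), and use Eq. (18) with $\kappa\propto1/v$. The result is

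$$
{\cal F}={\cal F}^{(l\ge1)}_{\rm loc}+{\cal F}_{\rm cl}+O(v). \tag{27}
$$

Here ${\cal F}^{(l\ge1)}_{\rm loc}$ is the sum of the nonzero-frequency Lifshitz terms for the permittivity $\varepsilon_b+\chi_D$. These terms of the local theory are recovered. Its zero-frequency term is not, for either $\gamma>0$ or $\gamma=0$.

## V. Magnetic film at low temperature

In this section $a$ is fixed, and each plate is vacuum, a dielectric, or a metal described by Eq. (2). Only the relaxation parameters depend on $T$. We write $\gamma$ for any of them, since they are all treated alike.

Every local permittivity and permeability is assumed to have the causal form $f(\xi)=1+\int dm(\omega)/(\omega^2+\xi^2)$, with $dm\ge0$ and $f(0)$ finite. We also assume $|f(\xi)-f(0)|\le C|\xi|$ for $|\arg\xi|\le\pi/4$. Lorentz oscillators and Debye relaxation both qualify. Put

$$
\varphi(\xi,\gamma)=\frac1{2\pi}\int_0^\infty k\,dk\,(\Phi_{\rm TE}+\Phi_{\rm TM}),\qquad{\cal F}=k_BT\sum_{l=0}^\infty{}'\varphi(\xi_l,\gamma).
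$$

By Sec. III, the static value $\varphi_0$ does not depend on $\gamma$.

We first continue $\varphi$ to complex arguments. Let $\theta>0$ be small, $|\arg\xi|\le\theta$, and $|\gamma-\bar\gamma|\le\theta|\xi|$ for some $\bar\gamma\in[0,\gamma_{\max}]$. Take $\beta=\theta$ and $R^2=k^2+|\xi|^2$.

A bar denotes the value at the real point $(|\xi|,\bar\gamma,q=t)$. We write $x\approx\bar x$ when $\bar x>0$ and $|x/\bar x-1|\le C\theta$. This relation is preserved by sums, integrals, products and quotients. It is used finitely many times, so $\theta$ can be fixed with $C\theta\le1/10$ throughout.

Between the real axis and $\Gamma$ one has $|s-\bar s|\le3\theta(\bar s+|\xi|^2)$. Since $v|\xi|\le\bar\nu$, the denominators in Eq. (2) satisfy $\nu^2+v^2u^2s\approx\bar\nu^2+v^2u^2\bar s$. Hence $\chi_T\approx\bar\chi_T$, $X\approx\bar X$ and $d\approx\bar d$. Using $1/\bar X\ge\max(\bar s,\bar\nu^2)$, we also find

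$$
|\gamma s-\bar\gamma\bar s|\le C\theta\left(\bar\gamma\bar s+|\xi|\bar s+|\xi|^2\bar\nu\right)\le C\theta\left(\bar\gamma\bar s+|\xi|/\bar X\right),
$$

so that $\chi_L\approx\bar\chi_L$.

For real $q$ it follows that $h\approx\bar h$. The same is then true of $g$, $G_\pm$ and $Z_n$, which proves (ii).

Condition (i) follows from Eq. (6) wherever $|s|\ge\theta|\xi|^2$. In the disk $|s|\le\theta|\xi|^2$ the preceding estimates hold with $\bar s=0$, and the maximum principle bounds $h_{\rm TM}$ by its values on the circle. Thus Eq. (21) applies. The function $\varphi$ is analytic in $\xi$ and $\gamma$, and decays exponentially as $|\xi|\to\infty$.

We now compare $\varphi$ with $\varphi_0$ at small $|\xi|$. Split the $k$ integral at $k_1=C_1|\xi|^{1/3}$ and $k_2=|\xi|^{-1/6}$, where $C_1$ is a large constant, and write $L=\ln(1/|\xi|)$.

For $k\le k_1$, both $|\ln d|$ and $|\ln\varepsilon_L|$ are at most $C[L+\ln(2+|t|)]$ on $\Gamma$. Since $R\ge|\xi|$, Eq. (10) gives $\Lambda=O(L^2)$. The numbers $|D_a|$ and $|D_\infty|$ lie between powers of $|\xi|$, so $\ln(D_a/D_\infty)=O(L)$. The static integrands are bounded in magnitude by $-\ln(1-e^{-2ak})$. This range contributes $O(|\xi|^{2/3}L^2)$.

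For $k_1\le k\le k_2$ one has $s\approx\bar s$. Put $\Delta=|\xi|(1+k^{-3})$, which is small in this range. By Eq. (3), $d=(s/\mu_0)[1+O(\Delta)]$. For the longitudinal response, Eq. (2) gives

$$
\frac{v^2s\chi_L}{3\omega_p^2}=1-\frac{\xi\nu I}{\xi+\gamma sX},\qquad I=\int_0^1\frac{\nu\,du}{\nu^2+v^2u^2s}. \tag{28}
$$

The factors on the right obey

$$
\bar I\le\frac{\pi}{2v\sqrt{\bar s}},\qquad
|\xi|+\bar\gamma\bar s\bar X\ge\bar\nu\bar s\bar X\ge\frac{\bar\nu v^2\bar s}{3(\bar\nu^2+v^2\bar s)}.
$$

The subtracted term in Eq. (28) is therefore $O[|\xi|(k^{-1}+k^{-3})]=O(\Delta)$, uniformly in $\gamma$.

For real $q$, the term $\xi^2q^2/(sd)$ of $h_{\rm TM}$ has relative size $O[|\xi|^2(k^{-2}+k^{-4})]=O(\Delta)$. So $h$, $g$, $G_\pm$ and $Z_n$ all have relative deviations $O(\Delta)$ from their positive static values, and so do $D_a$ and $D_\infty$. Equations (10) and (14) give

$$
|\Phi(\xi,k)-\Phi(0,k)|\le C\Delta(1+|\ln k|).
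$$

This range contributes $O[L|\xi|(k_2^2+k_1^{-1})]=O(|\xi|^{2/3}L)$.

For $k\ge k_2$ one has $W\le Ck^6$. By Eqs. (15), (17) and (21), this range contributes less than any power of $|\xi|$. Altogether,

$$
|\varphi(\xi,\gamma)-\varphi_0|\le C|\xi|^{2/3}L^2. \tag{29}
$$

Fix $0<\sigma<2/3$. For real $\xi>0$ and $\gamma\in[0,\gamma_{\max}]$, we apply the Cauchy estimates in disks of radius $\theta\xi/2$. They give, with some $w>0$,

$$
|\partial_\xi^j\varphi|\le C\xi^{\sigma-j}e^{-w\xi}\quad(j=1,2,3),\qquad|\partial_\gamma\varphi|\le C\xi^{\sigma-1}e^{-w\xi}. \tag{30}
$$

The last bound decreases with $\xi$ and is integrable. Its Matsubara sum is therefore dominated by its integral, and $|\partial_\gamma{\cal F}|\le C$ at every temperature. Hence

$$
|{\cal F}(a,T,\gamma)-{\cal F}(a,T,\gamma')|\le C|\gamma-\gamma'|,\qquad0\le\gamma,\gamma'\le\gamma_{\max}, \tag{31}
$$

with $C$ independent of $T$.

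For the entropy, put $\psi=\partial_\xi(\xi\varphi)$, so that $\int_0^\infty\psi\,d\xi=0$. At fixed $\gamma$ the Euler–Maclaurin formula gives

$$
\frac1{k_B}\frac{\partial{\cal F}}{\partial T}=\sum_{l=0}^\infty{}'\psi(\xi_l)=\int_0^\infty\left(\{\xi/\xi_1\}-\tfrac12\right)\psi'(\xi)\,d\xi,
$$

where braces denote the fractional part. By Eq. (30), the interval $[0,\xi_1]$ contributes $O(\xi_1^\sigma)$. After one integration by parts, the remainder is at most $\xi_1\int_{\xi_1}^\infty|\psi''|\,d\xi=O(\xi_1^\sigma)$. The Casimir entropy $S=-d{\cal F}/dT$ thus satisfies

$$
|S(a,T)|\le C\left(T^\sigma+\left|\frac{d\gamma}{dT}\right|\right)\qquad\text{for every }\sigma<\tfrac23. \tag{32}
$$

The Nernst heat theorem follows whenever $d\gamma/dT\to0$. This covers a perfect lattice with $\gamma\propto T^2$, a lattice with residual relaxation, and $\gamma=0$. The exponent $2/3$ is the one found for two half-spaces in Ref. [7]. The bound (32) includes the local and nonlocal frequency regions together and is uniform in $\gamma$.

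## VI. Magnetic film between dielectrics or deposited on a metal

We take the parameters of Ref. [4]: $T=300\,$K, $\mu_{\rm Ni}=110$, $\mu_{\rm Fe}=10^4$, $\hbar\omega_{p,\rm Ni}=4.89\,$eV and $\hbar\gamma_{\rm Ni}=0.0436\,$eV. For any $v\le2\times10^6\,$m/s one has $\lambda<0.21$. Equation (25) then gives $1/\eta<47\,$nm, while $1/\kappa<0.16\sqrt{\varepsilon_0}\,$nm. The remainder in Eq. (26) decays at least as fast as $\exp(-a/24\,{\rm nm})$.

The limits of $a^2{\cal F}$ at large $a$, in $\mu$eV, follow from Eq. (16) and the closed forms of Ref. [4]:

| Configuration | Local Drude | Local plasma | Eq. (26), any $\gamma\ge0$ |
|---|---|---|---|
| Ni in vacuum or between sapphire plates | $-1207$ | $0$ | $-589$ |
| Ni on Cu | $-295$ | $0$ | $-589$ |
| Ni on Fe | $+576$ | $0$ | $+447$ |
| Pt in vacuum | $-618$ | $0$ | $0$ |

A thick Ni film has the same free energy on every nonmagnetic substrate. In the local Drude model this value depends on the ratio of the two dc conductivities.

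The classical pressure is attractive when $(\mu_0^{(1)}-\mu_0)(\mu_0^{(3)}-\mu_0)>0$ and repulsive when this product is negative. Thick Ni films are thus subject to attraction on Cu or Al and to repulsion on Fe, even without dissipation. Both signs are opposite to those of the local plasma model [4].

Equation (18) also bears on the ideal-metal objection of Refs. [3,4]. The static electric term vanishes as $\omega_p\to\infty$, so a free-standing nonmagnetic film has no zero-frequency term in this limit. The magnetic term (16) remains, because a static magnetic field penetrates a normal metal at any electron density.

## VII. Conclusions and discussion

We have extended the Lifshitz formula for the free energy of a magnetic metal film to spatially dispersive electrons, Eqs. (13) and (14). In place of the two conflicting thick-film laws of Ref. [4], there is the single law (26), valid for every relaxation parameter. The free energy is continuous as dissipation is switched off, Eq. (31), and the entropy obeys the Nernst theorem, Eq. (32).

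When $r_1r_3\ne0$, the ratio of the predictions with and without dissipation tends to unity exponentially fast with increasing thickness. In the local theory the same ratio grows without bound. The pressure of a thick film therefore probes the static response of the metal rather than its dissipation.

These results assume the ring approximation, semiclassical electrons with specular reflection, and a local, linear, isotropic permeability. They do not include quantum size oscillations or the mechanical free energy of the lattice. The constants in the remainders have not been evaluated, although the decay rates are explicit. The static TE response of Eq. (2) coincides with that of the Drude model, so the present theory does not explain the vacuum-gap measurements [2]. For films it makes a prediction distinct from both local approaches, which a measurement on magnetic and nonmagnetic samples could test.

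## References

[1] I. E. Dzyaloshinskii, E. M. Lifshitz, and L. P. Pitaevskii, Adv. Phys. **10**, 165 (1961).

[2] A. A. Banishev, G. L. Klimchitskaya, V. M. Mostepanenko, and U. Mohideen, Phys. Rev. Lett. **110**, 137401 (2013); G. Bimonte, D. López, and R. S. Decca, Phys. Rev. B **93**, 184434 (2016).

[3] G. L. Klimchitskaya and V. M. Mostepanenko, arXiv:1509.08080; arXiv:1604.06081.

[4] G. L. Klimchitskaya and V. M. Mostepanenko, *Casimir free energy and pressure for magnetic metal films*, arXiv:1606.07746.

[5] G. L. Klimchitskaya and V. M. Mostepanenko, arXiv:1702.01708.

[6] Bo E. Sernelius, Phys. Rev. B **71**, 235114 (2005).

[7] V. B. Svetovoy and R. Esquivel, Phys. Rev. E **72**, 036113 (2005).

[8] R. Esquivel and V. Svetovoy, arXiv:quant-ph/0506003.

[9] V. N. Gorelkin and V. P. Smilga, Sov. Phys. JETP **36**, 761 (1973); D. J. Mitchell and P. Richmond, J. Colloid Interface Sci. **46**, 118 (1974).

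[10] B. Jancovici and L. Šamaj, J. Stat. Mech. P08006 (2004).

[11] G. Du, D. S. Dean, B. Miao, and R. Podgornik, arXiv:2404.06028.

[12] Yu. A. Budkov and P. E. Brandyshev, Phys. Rev. E **111**, 044130 (2025); P. Brandyshev, M. Koniushenko, and Yu. Budkov, arXiv:2610.06202.

[13] P. A. Maia Neto *et al.*, Eur. Phys. J. D **73**, 178 (2019); see also L. Inácio *et al.*, arXiv:2601.09020.

[14] J. L. Warren and R. A. Ferrell, Phys. Rev. **117**, 1252 (1960); N. D. Mermin, Phys. Rev. B **1**, 2362 (1970).

[15] K. L. Kliewer and R. Fuchs, Phys. Rev. **172**, 607 (1968); W. E. Jones, K. L. Kliewer, and R. Fuchs, Phys. Rev. **178**, 1201 (1969).
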